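\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\MM}{\textsf{MM}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\dg}{(\dagger)_{\omega_1}}
\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title{On the non-proper instances of $\textsf{MM}(\omega_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming only the consistency of $\ZFC$, we show that Martin's Maximum for posets of cardinality $\omega_1$ can hold while some such poset preserves stationary subsets of $\omega_1$ without being proper. We also show that this axiom does not follow from the Proper Forcing Axiom for posets of cardinality $\omega_1$.
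\end{abstract}

\maketitle

\section{Introduction}

The forcing axiom for a class of posets says that, given a poset in the class and $\omega_1$ many of its dense subsets, there is a filter meeting all of them. The class of proper posets gives the Proper Forcing Axiom ($\PFA$) of Baumgartner and Shelah. The larger class of posets preserving stationary subsets of $\omega_1$ gives Martin's Maximum ($\MM$) of Foreman, Magidor and Shelah. A basic feature of $\MM$ is that it narrows the gap between these classes: it implies that every stationary set preserving poset is semiproper \cite{FMS}. For posets of cardinality $\omega_1$ semiproperness is the same as properness (see \cite[Section 2]{DKMMZ}), so $\MM$ implies the following statement.

\smallskip
\begin{center}
$\dg$\quad Every stationary set preserving poset of cardinality $\omega_1$ is proper.
\end{center}
\smallskip

\noindent This is not a theorem of $\ZFC$. Sakai refuted it from a principle $\diamondsuit^{++}$ which holds in $L$, and the generic Kurepa tree is another counterexample; both examples are discussed in \cite[Section 2]{DKMMZ}.

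Write $\PFA(\omega_1)$ and $\MM(\omega_1)$ for the two axioms restricted to posets of cardinality $\omega_1$. As usual, a superscript $++$ means that we are also given $\omega_1$ many names for stationary subsets of $\omega_1$, and that the filter must interpret each of them as a stationary set. Clearly
$$\PFA(\omega_1)+\dg\ \Longrightarrow\ \MM(\omega_1)\ \Longrightarrow\ \PFA(\omega_1).$$
Shelah obtained the consistency of $\PFA(\omega_1)$ from that of $\ZFC$, and the consistency of $\MM(\omega_1)$ from an inaccessible cardinal \cite[Chapter III]{PROPER}. Dobrinen, Krueger, Marun, Mota and Zapletal \cite{DKMMZ} then eliminated the inaccessible. Their iteration forces only with proper posets, and it handles a non-proper poset by making it destroy a stationary set. They asked whether $\PFA(\omega_1)$ implies $\MM(\omega_1)$, whether $\MM(\omega_1)$ implies $2^\omega=\omega_2$, and whether $\MM(\omega_1)$ implies $\dg$ (Questions 4.1--4.3 of \cite{DKMMZ}). The second question is treated by Asper\'o and Golshani \cite{AG}, who state that $\MM(\omega_1)$ is consistent with an arbitrarily large continuum. Nothing below depends on their paper.

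We answer the first and third questions negatively, so neither of the displayed implications reverses. Our main theorem strengthens that of \cite{DKMMZ} by producing, still without large cardinals, a model in which the axiom applies to a poset that is not proper.

\begin{theorem}\label{main}
Assume $\CH$ and $2^{\omega_1}=\omega_2$, and let $T$ be a free Suslin tree. There is a countable support iteration $P_{\omega_2}$ such that:
\begin{enumerate}
\item $P_{\omega_2}$ is proper and has the $\omega_2$-chain condition;
\item $P_{\omega_2}$ forces $\MM^{++}(\omega_1)$;
\item $P_{\omega_2}$ forces that $T$ is a Kurepa tree which preserves stationary subsets of $\omega_1$ and is not proper.
\end{enumerate}
Hence, if $\ZFC$ is consistent, then so is $\ZFC+\MM^{++}(\omega_1)+\neg\dg$.
\end{theorem}

The hypotheses hold in $L$, since $\diamondsuit$ yields a free Suslin tree (see \cite{AS}). The first question is settled by Shelah's original model, when it is built over $L$.

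\begin{theorem}\label{separation}
Assume $V=L$. Every countable support iteration of length $\omega_2$ of proper posets of cardinality at most $\omega_1$ forces the failure of $\MM(\omega_1)$. Hence, if $\ZFC$ is consistent, then so is $\ZFC+\PFA^{++}(\omega_1)+\neg\MM(\omega_1)$.
\end{theorem}

We also show that $\dg$ by itself has no large cardinal strength.

\begin{theorem}\label{dagger}
Assume $\CH$ and $2^{\omega_1}=\omega_2$. There is a countably closed poset with the $\omega_2$-chain condition which forces $\dg$.
\end{theorem}

We have not been able to obtain $\MM(\omega_1)$ and $\dg$ together without large cardinals. In particular, we do not decide whether $\dg$ holds in the model of \cite{DKMMZ}, which is the second half of their third question.

Throughout, $\theta$ is a sufficiently large regular cardinal, and $\delta_N=N\cap\omega_1$ for a countable model $N$. A condition $q$ is a \emph{master condition} for $N$ if $D\cap N$ is predense below $q$ for every dense set $D\in N$. A filter is \emph{$N$-generic} if it meets all these sets $D\cap N$. Posets of cardinality $\omega_1$ are taken to have underlying set $\omega_1$, and a name $\dot S$ for a subset of $\omega_1$ is identified with $\{(r,\xi)\colon r\Vdash\xi\in\dot S\}$. We use freely that predensity is absolute. A name for a club means a name for a closed unbounded subset of the $\omega_1$ of the ground model, so that preserving stationary sets includes preserving $\omega_1$.

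\section{Proper Forcing Is Not Enough}

We begin with Theorem \ref{separation}. We will find a poset in $L$ which preserves stationary sets in every small extension of $L$, but which has no sufficiently generic filter in any proper extension. It is built from the following strong form of $\diamondsuit^*$. The principle is in the spirit of Sakai's $\diamondsuit^{++}$, and we claim no novelty for it.

\begin{lemma}\label{diamond}
Assume $V=L$. There are countable sets $\mathcal A_\delta\subset\mathcal P(\delta)$, for $\delta<\omega_1$, such that:
\begin{enumerate}
\item for each $X\subset\omega_1$, we have $X\cap\delta\in\mathcal A_\delta$ for club many $\delta$;
\item the set $\mathcal S$ of countable $M\prec L_{\omega_2}$ with $\mathcal A_{\delta_M}\subset\{X\cap\delta_M\colon X\in M\}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\beta$ \emph{good for $\delta$} if $L_\beta\models\textsf{ZF}^-$ and $\delta=\omega_1^{L_\beta}<\beta$. Since $\delta$ is countable in $L$, these ordinals are bounded below $\omega_1$. Let $\mathcal A_\delta$ consist of the subsets of $\delta$ lying in $L_\beta$ for some $\beta$ good for $\delta$. Clause (1) follows by collapsing countable elementary submodels of $L_{\omega_2}$ which contain $X$.

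If (2) fails, let $\mathcal C$ be the $<_L$-least club in $[L_{\omega_2}]^\omega$ disjoint from $\mathcal S$. Let $N\prec L_{\omega_3}$ be the set of elements definable in $L_{\omega_3}$ without parameters. Then $\mathcal C\in N$, so $M=N\cap L_{\omega_2}\in\mathcal C$. Let $L_\gamma$ be the transitive collapse of $N$, and let $\delta=\delta_N$. As $L_\gamma$ is pointwise definable, it is countable in every $L_\beta\models\textsf{ZF}^-$ with $\beta>\gamma$. So $\gamma$ is the largest ordinal good for $\delta$, and $\mathcal A_\delta=\mathcal P(\delta)\cap L_\gamma$. This puts $M$ in $\mathcal S$, a contradiction.
\end{proof}

For a limit ordinal $\delta$, let $\mathcal K_\delta$ be the collection of all sets $K\setminus\gamma$, where $\gamma<\delta$ and $K\in\mathcal A_\delta$ is a club in $\delta$. The next poset is a variant of Baumgartner's forcing for adding a club with finite conditions \cite{Bapp}, of the kind used to destroy club guessing (see \cite{AM}). The new point is that at each $\delta$ the generic club may choose which of countably many sets to avoid.

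\begin{definition}
A condition in $P$ is a pair $p=(k_p,I_p)$ such that:
\begin{enumerate}
\item $k_p$ is a finite function on countable limit ordinals, and $k_p(\delta)\in\mathcal K_\delta$;
\item $I_p$ is a finite set of intervals $(\gamma,\eta]$ of countable ordinals;
\item $\dom(k_p)$ is disjoint from every member of $\ran(k_p)\cup I_p$.
\end{enumerate}
The ordering is reverse inclusion in both coordinates.
\end{definition}

The poset $P$ has cardinality $\omega_1$. For $0<\eta<\omega_1$, let $D_\eta$ be the set of $p$ such that $\dom(k_p)\not\subset\eta$ and $\eta\in\dom(k_p)\cup\bigcup I_p$. This set is dense. Indeed, if $\eta\notin\dom(k_p)$ we can add a short enough interval $(\gamma,\eta]$. We can then add a large $\delta$ with $\mathcal K_\delta\neq\emptyset$, together with a member of $\mathcal K_\delta$ lying above $\dom(k_p)$.

\begin{lemma}\label{nofilter}
In no proper forcing extension of $L$ is there a filter on $P$ meeting every $D_\eta$.
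\end{lemma}

\begin{proof}
Suppose $H$ is such a filter, and let $k=\bigcup_{p\in H}k_p$ and $E=\dom(k)$. Then $E$ is unbounded. It is closed, because each nonzero ordinal outside $E$ lies in an interval $(\gamma,\eta]$ disjoint from $E$. Also $E\cap k(\delta)=\emptyset$ for all $\delta\in E$.

By properness $\mathcal S$ is still stationary. Choose a countable $N\prec H(\theta)$ such that $E\in N$ and $M=N\cap (L_{\omega_2})^L\in\mathcal S$. Then $\delta=\delta_N$ is in $E$, and $k(\delta)$ is a tail of $X\cap\delta$ for some $X\subset\omega_1$ in $M$. By elementarity $X$ is a club. So $X\cap E$ is a club in $N$, and is therefore unbounded in $\delta$. This contradicts $E\cap k(\delta)=\emptyset$.
\end{proof}

Consider the following property of an $\omega_1$-preserving extension of $L$.
\begin{itemize}
\item[$(*)$] For every $F\colon\omega_1\to\omega_1$ there is a club $C\in L$ such that $C\cap[\xi,F(\xi)]=\emptyset$ for uncountably many $\xi$.
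\end{itemize}

\begin{lemma}\label{star}
Every $\omega_1$-preserving poset $R\in L$ of cardinality at most $\omega_1$ forces $(*)$.
\end{lemma}

\begin{proof}
Fix a name $\dot F$, and list $R$ as $\langle r_i\colon i<\omega_1\rangle$ with each condition occurring uncountably often. Build an increasing continuous sequence $\langle c_i\colon i<\omega_1\rangle$ as follows. Given $c_i$, choose $r_i'\le r_i$ and $c_{i+1}>c_i+1$ with $r_i'\Vdash\dot F(c_i+1)<c_{i+1}$. By density, the generic filter contains $r_i'$ for uncountably many $i$. So $C=\{c_i\colon i<\omega_1\}$ works.
\end{proof}

\begin{lemma}\label{Pssp}
If $(*)$ holds, then $P$ preserves stationary subsets of $\omega_1$.
\end{lemma}

\begin{proof}
Let $S$ be stationary, let $\dot Z$ be a name for a club, and let $p\in P$. Take a continuous increasing chain $\langle N_\xi\colon\xi<\omega_1\rangle$ of countable elementary submodels of $H(\theta)$ containing $P$, $p$, $\dot Z$ and $\langle\mathcal K_\delta\rangle_\delta$. Put
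$$F(\xi)=\sup\{f(\xi)\colon f\in N_\xi,\ f\colon\omega_1\to\omega_1\}.$$
Let $C\in L$ be given by $(*)$, and let $X=\{\xi\colon C\cap[\xi,F(\xi)]=\emptyset\}$. By Lemma \ref{diamond}(1) there is $\delta\in S$ such that $\delta=\delta_{N_\delta}=\sup(X\cap\delta)$ and $C\cap\delta\in\mathcal K_\delta$. Let $K$ be a tail of $C\cap\delta$ lying above $\dom(k_p)$, and let $q=(k_p\cup\{(\delta,K)\},I_p)$. It suffices to show that $q$ is a master condition for $N=N_\delta$, since it then forces $\delta\in\dot Z$.

Let $D\in N$ be dense and open, and let $r\le q$ be in $D$. Every interval of $r$ omits $\delta$, so it lies entirely below or entirely above $\delta$. Let $\bar r\in N$ consist of $k_r\restriction\delta$ and the intervals below $\delta$. If $\delta'>\delta$ is in $\dom(k_r)$, then $k_r(\delta')$ is closed in $\delta'$ and omits $\delta$, so $k_r(\delta')\cap\delta$ is bounded in $\delta$. Let $\gamma<\delta$ bound these finitely many sets.

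For each $\xi<\delta$, the condition $r$ witnesses that some $s\in D$ below $\bar r$ satisfies $\dom(k_s)\cap\xi\subset\dom(k_{\bar r})$. By elementarity, $N$ contains a sequence $\langle s_\xi\colon\xi<\omega_1\rangle$ of such conditions. Let $f(\xi)=\sup\dom(k_{s_\xi})$, and pick $\xi\in X\cap\delta$ above $\gamma$ with $f\in N_\xi$. Then $s=s_\xi$ is in $D\cap N$, and the points of $\dom(k_s)\setminus\dom(k_{\bar r})$ lie in $[\xi,F(\xi)]\cap\delta$. So they avoid $K$, the sets $k_r(\delta')$ for $\delta'>\delta$, and the intervals of $r$ above $\delta$. Since $s$ extends $\bar r$ and mentions only ordinals below $\delta$, the pair $(k_r\cup k_s,I_r\cup I_s)$ is a common extension of $r$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
Under $\CH$, an iteration as in the theorem is proper, has the $\omega_2$-chain condition, and each of its initial segments of length less than $\omega_2$ has a dense subset of cardinality at most $\omega_1$ \cite[Chapter III, Theorems 3.2 and 4.1]{PROPER}. So every subset of $\omega_1$ in the final model appears at an intermediate stage, and $(*)$ holds there by Lemma \ref{star}. Lemmas \ref{nofilter} and \ref{Pssp} show that $P$ is a counterexample to $\MM(\omega_1)$.

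With the usual bookkeeping the iteration forces $\PFA^{++}(\omega_1)$. We recall why. The tails of the iteration are proper, so they preserve any stationary set of models witnessing that a poset is not proper. Thus a poset on $\omega_1$ which is proper at the end is proper in every intermediate model containing it, and it is forced with cofinally often. The stationary sets added by these steps are again preserved by the tails.
\end{proof}

\section{Proving the Main Theorem}

Assume $\CH$ and $2^{\omega_1}=\omega_2$, and fix a normal Suslin tree $T$ on $\omega_1$ which is \emph{free}. This means that for any finitely many distinct nodes of the same height, the product of the cones above them is c.c.c. We force with $T$ and its powers $T^k$ by going upwards, and $T^0$ is the trivial poset. The level of $T$ of height $\delta$ is $T_\delta$, and $\vec t<\vec x$ means that each $t_j$ is below $x_j$ in the tree.

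The iteration has three kinds of iterands: posets on $\omega_1$ supplied by bookkeeping, a product which adds branches through $T$, and a countably closed poset $Q$. The product need not be proper in the intermediate models. To get past this, we carry along for each countable model a supply of mutually generic nodes of $T$, and we spend part of it at each step. A poset which cannot preserve such a supply is skipped, and the other two iterands then make it destroy a stationary set. The idea of disposing of a poset by adding a generic object that conflicts with it goes back at least to \cite{ARS}.

In the next definition we work in any $\omega_1$-preserving extension of $V$. A \emph{tuple from} a set is a finite, possibly empty, sequence of distinct elements of that set.

\begin{definition}
Let $N$ be a countable elementary submodel of some $H(\lambda)$, $\lambda\ge\omega_2$, containing $T$ and a poset $R$ on $\omega_1$. Let $\delta=\delta_N$ and $A\subset T_\delta$.
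\begin{enumerate}
\item $A$ is \emph{rich} if every node of height less than $\delta$ is below a member of $A$.
\item $A$ is \emph{free over $N$} if for every $k$-tuple $\vec x$ from $A$ and every dense open $D\subset T^k$ in $N$, there is $\vec t\in D$ with $\vec t<\vec x$.
\item A condition $r\in R$ \emph{respects $A$ over $N$} if for every $k$-tuple $\vec x$ from $A$ and every dense open $D\subset R\times T^k$ in $N$, the set
$$D/\vec x=\{s<\delta\colon (s,\vec t\,)\in D\text{ for some }\vec t<\vec x\}$$
is predense below $r$.
\item $R$ is \emph{tame for $N$} if whenever $B,C\subset T_\delta$ are disjoint, $C$ is rich, and $B\cup C$ is free over $N$, every $r\in R\cap N$ has an extension which respects $B$ over $N$.
\item $A$ is \emph{planted in $N$ over} an inner model $W$ if for every $k$-tuple $\vec x$ from $A$, some $W$-generic filter on $T^k$ contains $\vec x$ and belongs to $N$.
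\end{enumerate}
\end{definition}

Notions (2)--(4) depend on $N$ only through $N\cap\mathcal P(\omega_1)$. Because $T$ splits, a rich set stays rich when finitely many nodes are removed, and it can be partitioned into infinitely many rich sets.

\begin{lemma}\label{basic}
With the same notation:
\begin{enumerate}
\item In $V$, the whole level $T_\delta$ is free over $N$.
\item If $r$ respects $A$ over $N$, then $r$ is a master condition for $N$ and forces that $A$ is free over $N[\dot H]$, where $\dot H$ names the generic filter.
\item Let $W$ be an intermediate model, and let $N_0\subset N$ be a countable elementary submodel of $H(\lambda)^W$ in $W$, with $T,R\in N_0$ and $\delta_{N_0}=\delta$. If $A$ is planted in $N$ over $W$, then every master condition for $N$ in $R$ respects $A$ over $N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\vec x$ and $D$, choose $\vec s<\vec x$ consisting of distinct nodes of one height. The part of $T^k$ above $\vec s$ is c.c.c., so it has a countable maximal antichain which is contained in $D$ and belongs to $N$. This antichain is a subset of $N$, and its member compatible with $\vec x$ is below $\vec x$.

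(2) The empty tuple shows that $r$ is a master condition. If $\dot D\in N$ names a dense open subset of $T^k$, apply the definition to $\{(s,\vec t\,)\colon s\Vdash\vec t\in\dot D\}$.

(3) Let $\vec x$ be a $k$-tuple from $A$, let $D\in N_0$ be dense open in $R\times T^k$, and let $b\in N$ be a $W$-generic filter containing $\vec x$. By genericity, the set $D'$ of those $s$ such that $(s,\vec t\,)\in D$ for some $\vec t\in b$ is dense in $R$. It belongs to $N$. If $s\in D'\cap N$, then a witness $\vec t$ can be found in $N$, and then $\vec t<\vec x$. So $D'\cap N\subset D/\vec x$.
\end{proof}

For the chain condition we adapt Shelah's properness isomorphism condition \cite[Chapter VIII]{PROPER}. Let $\pi\colon N\to N'$ be an isomorphism between countable elementary submodels of $H(\theta)$ which fixes $T$. It then fixes every hereditarily countable set in $N$. If $\pi$ also fixes a poset, call a condition in that poset \emph{$\pi$-generic} if it is a master condition for $N$ and forces $\pi[\dot H\cap N]\subset\dot H$. If $H$ is generic and contains such a condition, then $H$ is $N'$-generic and $\pi[H\cap N]=H\cap N'$. Hence $\pi$ extends to an isomorphism $N[H]\to N'[H]$ sending $\tau^H$ to $\pi(\tau)^H$. When $\pi$ is the identity, the $\pi$-generic conditions are just the master conditions.

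The next two theorems hold in every $\omega_1$-preserving extension $W$ of $V$. In both, $\pi\colon N\to N'$ is as above and $\delta=\delta_N$. We postpone their proofs to the end of the section. Let $\mathbb T$ be the poset of countable partial functions from $\omega_1$ to $T$, ordered by coordinatewise extension. It adds branches $\langle b_i\colon i<\omega_1\rangle$, any finitely many of which are mutually generic, and every node lies on one of them. Countable support products of a free Suslin tree were studied by Krueger \cite{Krueger}.

\begin{theorem}\label{product}
Suppose that $B,C\subset T_\delta$ are disjoint, $C$ is rich, and $B\cup C$ is free over $N$. Then every $u\in\mathbb T\cap N$ has a $\pi$-generic extension which forces that $B$ is free over $N[\dot H]$ and that $C$ is planted in $N[\dot H]$ over $W$.
\end{theorem}

\begin{theorem}\label{posetQ}
There is a definable countably closed poset $Q\subset H(\omega_2)$ which adds, for each poset $R\in W$ on $\omega_1$, an $R$-name $\dot E_R$ with the following properties.
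\begin{enumerate}
\item If $R$ preserves $\omega_1$ over $W$, then $Q$ forces that $\dot E_R$ is a name for a club.
\item If $A\subset T_\delta$ is free over $N$, then every $q\in Q\cap N$ has a $\pi$-generic extension which forces that $A$ is free over $N[\dot H]$ and that, for all $R\in N$, any condition of $R$ forcing $\delta\in\dot E_R$ is a master condition for $N$.
\end{enumerate}
\end{theorem}

We now define the countable support iteration $\langle P_\alpha,\dot Q_\alpha\colon\alpha<\omega_2\rangle$, with limit $P_{\omega_2}$. Fix $\Phi\colon\omega_2\to H(\omega_2)$ taking each value at unboundedly many ordinals of the form $3\cdot\beta$.

Suppose that $\alpha=3\cdot\beta$ and that $\Phi(\alpha)$ is a $P_\alpha$-name $\dot R_\alpha$ for a poset on $\omega_1$. Let $U_\alpha$ be the open set of all $p\in P_\alpha$ such that, for club many countable $M\prec H(\omega_3)$,
$$p\Vdash\text{``if $\dot G_\alpha$ is $M$-generic, then $\dot R_\alpha$ is tame for $M[\dot G_\alpha]$.''}$$
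The iterand $\dot Q_\alpha$ is $\dot R_\alpha$ if $\dot G_\alpha$ meets $U_\alpha$. In all other cases with $\alpha=3\cdot\beta$, it is trivial. At stages $3\cdot\beta+1$ we force with $\mathbb T$, and at stages $3\cdot\beta+2$ with $Q$, both as computed in $V[G_\alpha]$.

Lemma \ref{iteration} and Corollary \ref{cc} below show, by induction along with the construction, that each $P_\alpha$ is proper and has the $\omega_2$-chain condition. Since every iterand is forced to be a subset of $H(\omega_2)$, we may therefore use only names from $H(\omega_2)$ in conditions, so that $P_\alpha\subset H(\omega_2)$.

The limit case of the next lemma follows the proofs by Abraham and Shelah \cite{AS} and by Miyamoto \cite{Miyamoto} that Suslin trees are preserved at limits. The difference is the set $\dot C$, which is given up.

\begin{lemma}\label{iteration}
Let $0<\eta^*<\omega_2$. Let $\pi\colon M\to M'$ be an isomorphism between countable elementary submodels of $H(\theta)$ which fixes $T$, $\Phi\restriction\eta^*$, the iteration up to $\eta^*$, and a surjection of $\omega_1$ onto $\eta^*$. Let $\delta=\delta_M$, and let $\xi\le\eta\le\eta^*$ be in $M$. Suppose that $q\in P_\xi$ is $\pi$-generic and forces, for some $P_\xi$-names $\dot p$, $\dot B$ and $\dot C$, that:
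\begin{enumerate}
\item $\dot p\in P_\eta\cap M$ and $\dot p\restriction\xi\in\dot G_\xi$;
\item $\dot B,\dot C\subset T_\delta$ are disjoint, $\dot C$ is rich, and $\dot B\cup\dot C$ is free over $M[\dot G_\xi]$.
\end{enumerate}
Then there is a $\pi$-generic $q^*\in P_\eta$ with $q^*\restriction\xi=q$ which forces that $\dot p\in\dot G_\eta$ and that $\dot B$ is free over $M[\dot G_\eta]$.
\end{lemma}

\begin{proof}
Note that $\pi$ is the identity on $M\cap(\eta^*+1)$. We use induction on $\eta$, and we may assume $\xi<\eta$.

Suppose $\eta=\zeta+1$. Split $\dot C$ into rich sets $\dot C_0$ and $\dot C_1$. Giving up $\dot C_1$, the inductive hypothesis extends $q$ to a $\pi$-generic $q'\in P_\zeta$ which forces that $\dot p\restriction\zeta\in\dot G_\zeta$ and that $\dot B\cup\dot C_0$ is free over $M[\dot G_\zeta]$. Work in $V[G_\zeta]$, where $q'\in G_\zeta$. Let $N=M[G_\zeta]$, and let $\hat\pi$ be the extension of $\pi$ to $N$. It is enough to find a $\hat\pi$-generic condition below $p(\zeta)$ in the iterand which forces that $B$ remains free, for we can then append a name for it to $q'$.

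For the trivial poset there is nothing to do, and for $\mathbb T$ and $Q$ we apply Theorems \ref{product} and \ref{posetQ}. If the iterand is $R_\zeta$, then $G_\zeta$ meets $U_\zeta$, and it does so at a condition in $M$. A club witnessing that this condition is in $U_\zeta$ belongs to $M$, so it contains $M\cap H(\omega_3)$. As $N$ and $(M\cap H(\omega_3))[G_\zeta]$ have the same subsets of $\omega_1$, the poset $R_\zeta$ is tame for $N$. Take an extension of $p(\zeta)$ which respects $B$ over $N$, and use Lemma \ref{basic}(2). This condition is $\hat\pi$-generic because $\hat\pi$ fixes countable ordinals.

Suppose $\eta$ is a limit. Choose $\xi=\eta_0<\eta_1<\cdots$ in $M\cap\eta$ and cofinal in that set. Partition $\dot C$ into rich sets $\dot C_n$, for $n<\omega$. List all pairs $(\vec x_n,D_n)$ in which $\vec x_n$ is a tuple from $T_\delta$, of some length $k$, and $D_n\in M$ is dense open in $P_\eta\times T^k$. Starting from $q_0=q$ and $\dot p_0=\dot p$, we construct $\pi$-generic conditions $q_n\in P_{\eta_n}$ with $q_{n+1}\restriction\eta_n=q_n$, and $P_{\eta_n}$-names $\dot p_n$, such that $q_n$ forces:
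\begin{enumerate}
\item[(a)] $\dot p_n\in P_\eta\cap M$ and $\dot p_n\restriction\eta_n\in\dot G_{\eta_n}$;
\item[(b)] $\dot B\cup\bigcup_{m\ge n}\dot C_m$ is free over $M[\dot G_{\eta_n}]$;
\item[(c)] if $n>0$, then $\dot p_n\le\dot p_{n-1}$, and if moreover $\vec x_{n-1}$ is a tuple from $\dot B$, then $(\dot p_n,\vec t\,)\in D_{n-1}$ for some $\vec t<\vec x_{n-1}$.
\end{enumerate}
Given $q_n\in G_{\eta_n}$, consider the set of $\vec t\in T^k$ for which there is $p'\le p_n$ with $p'\restriction\eta_n\in G_{\eta_n}$ and $(p',\vec t\,)\in D_n$. It is dense open and belongs to $M[G_{\eta_n}]$. If $\vec x_n$ is a tuple from $B$, then by (b) this set contains some $\vec t<\vec x_n$. A witness $p'$ can be found in $M[G_{\eta_n}]\cap V=M$, and we let $p_{n+1}=p'$. Otherwise let $p_{n+1}=p_n$. Now obtain $q_{n+1}$ from the inductive hypothesis, applied between $\eta_n$ and $\eta_{n+1}$ to $\dot p_{n+1}\restriction\eta_{n+1}$ and giving up $\dot C_n$.

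Let $q^*=\bigcup_nq_n$, and let $G_\eta$ be generic with $q^*\in G_\eta$. As usual for countable supports, a condition of $P_\eta$ whose support is contained in $\sup_m\eta_m$ belongs to $G_\eta$ as soon as its restriction to each $\eta_m$ belongs to $G_{\eta_m}$. So every $p_n$ is in $G_\eta$. Clause (c) for the empty tuple shows that $G_\eta$ is $M$-generic. Applied to the sets $\{(p',\vec t\,)\colon p'\Vdash\vec t\in\dot D\}$ for $\dot D\in M$, it shows that $B$ is free over $M[G_\eta]$. Finally, if $p'\in G_\eta\cap M$, then $\pi(p')$ has the same support as $p'$, and $\pi(p')\restriction\eta_m=\pi(p'\restriction\eta_m)\in G_{\eta_m}$ for every $m$. Hence $\pi(p')\in G_\eta$.
\end{proof}

\begin{corollary}\label{cc}
$P_\eta$ is proper for $\eta<\omega_2$, and has the $\omega_2$-chain condition for $\eta\le\omega_2$.
\end{corollary}

\begin{proof}
Let $0<\eta<\omega_2$. By Lemma \ref{basic}(1), we can apply Lemma \ref{iteration} with $\xi=0$, $\eta^*=\eta$, $B=\emptyset$ and $C=T_\delta$. Taking $\pi$ to be the identity gives properness. Given conditions $p_i\in P_\eta$ for $i<\omega_2$, choose countable $M_i\prec H(\theta)$ containing $p_i$ and one fixed list of the parameters in the lemma. By $\CH$, there are $i\ne j$ and an isomorphism $\pi\colon M_i\to M_j$ which fixes the parameters and sends $p_i$ to $p_j$. A $\pi$-generic condition which forces $p_i$ into the generic filter does the same for $p_j$. So $p_i$ and $p_j$ are compatible.

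Given $\omega_2$ many conditions in $P_{\omega_2}$, Fodor's lemma applied to the ordinals of cofinality $\omega_1$ yields $\omega_2$ many of them whose supports are pairwise disjoint above some $\eta<\omega_2$. Two of these have compatible restrictions to $\eta$, and are then compatible.
\end{proof}

Fix a generic filter $G\subset P_{\omega_2}$. By the corollary, cardinals are preserved and every subset of $\omega_1$ in $V[G]$ belongs to some $V[G_\alpha]$ with $\alpha<\omega_2$.

\begin{lemma}\label{Tssp}
In $V[G]$, $T$ is a Kurepa tree and preserves stationary subsets of $\omega_1$.
\end{lemma}

\begin{proof}
New cofinal branches are added at $\omega_2$ many stages. Let $S$ be stationary, let $\dot Z$ be a $T$-name for a club, and let $t\in T$. There are $\omega_1$ many dense sets such that any branch meeting them interprets $\dot Z$ as a club. The sequence of these dense sets lies in some $V[G_\alpha]$, and a later stage adds a $V[G_\alpha]$-generic branch through $t$. The resulting club meets $S$, so some node above $t$ forces that $\dot Z$ meets $S$.
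\end{proof}

\begin{lemma}\label{Tnotproper}
$P_{\omega_2}$ is proper and forces that $T$ is not proper.
\end{lemma}

\begin{proof}
Let $M\prec H(\theta)$ be countable and contain $T$, $\Phi$, the iteration, and a condition $p$. Let $\delta=\delta_M$ and $T_\delta=\{x_n\colon n<\omega\}$. Choose an increasing sequence $\langle\eta_n\colon n<\omega\rangle$ of stages in $M$ at which the iterand is $\mathbb T$, cofinal in $M\cap\omega_2$ and with $p\in P_{\eta_0}$. We construct master conditions $q_n\in P_{\eta_n}$ for $M$, with $q_{n+1}\restriction\eta_n=q_n$, and names $\dot A_n$ such that $q_n$ forces $\dot A_n$ to be rich and free over $M[\dot G_{\eta_n}]$. To start, split $T_\delta$ into two rich sets and apply Lemma \ref{iteration}, arranging that $q_0$ forces $p$ into the generic filter.

Given $q_n$, work in an extension by a generic filter $G_{\eta_n}$ containing it, and let $N=M[G_{\eta_n}]$. If $A_n\cup\{x_n\}$ is free over $N$, let $e=\{x_n\}$. Otherwise choose a finite $e\subset A_n$ such that $e\cup\{x_n\}$ is not free over $N$. In both cases $A_n\cup e$ is free over $N$. Split $A_n\setminus e$ into three rich sets $A_{n+1}$, $C$ and $C'$. At stage $\eta_n$, use Theorem \ref{product} to plant $C\cup e$ while keeping $A_{n+1}\cup C'$ free. Then use Lemma \ref{iteration}, giving up $C'$, to reach $q_{n+1}$.

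We claim that $q_{n+1}$ forces that $x_n$ is not a master condition for $M[\dot G_{\eta_n+1}]$. If it were, then $x_n$ would respect $e$ over $N$, by Lemma \ref{basic}(3) with $R=T$. In the first case this is refuted by the dense open set of pairs of incomparable nodes in $T\times T$. In the second case it would make $e\cup\{x_n\}$ free over $N$.

Let $q=\bigcup_nq_n$. Each maximal antichain of $P_{\omega_2}$ in $M$ is contained in $P_\eta$ for some $\eta\in M\cap\omega_2$, so $q$ is a master condition for $M$. This proves properness. Also, $q$ forces that $M[\dot G]\cap\omega_1=\delta$ and that no node of $T_\delta$ is a master condition for $M[\dot G]$. Then no node at all is one: a master condition could be extended to height at least $\delta$, and the node of height $\delta$ on the resulting branch would also be a master condition.
\end{proof}

It remains to verify the forcing axiom. In $V[G]$, let $R$ be a stationary set preserving poset on $\omega_1$, and suppose that we are given $\omega_1$ many dense sets and $\omega_1$ many names for stationary sets. Choose $\alpha=3\cdot\beta$ such that all of this belongs to $V[G_\alpha]$ and $\dot R_\alpha$ is a name for $R$. The next two lemmas show that stage $\alpha$ adds the required filter.

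\begin{lemma}\label{used}
$G_\alpha$ meets $U_\alpha$, and so the iterand at stage $\alpha$ is $R$.
\end{lemma}

\begin{proof}
Since $R$ preserves $\omega_1$ over $V[G]$, it does so over $V[G_{\alpha+2}]$. So the name $\dot E=\dot E_R$ added at stage $\alpha+2$ is a name for a club. As $R$ preserves stationary sets in $V[G]$, for each $r\in R$ the set $\{\delta\colon r\Vdash\delta\notin\dot E\}$ is nonstationary. Taking a diagonal union gives a club $Z$ such that
\begin{equation}\label{eq}
\text{for all $\delta\in Z$ and $r<\delta$, some extension of $r$ forces $\delta\in\dot E$.}
\end{equation}
Suppose that $G_\alpha$ misses $U_\alpha$. Then there are $\eta$ with $\alpha+3\le\eta<\omega_2$, a $P_\eta$-name $\dot Z$, and $p\in P_\eta$ such that $p\restriction\alpha$ has no extension in $U_\alpha$ and $p$ forces that $\dot Z$ is a club satisfying \eqref{eq}.

Work in $V$. Since $p\restriction\alpha\notin U_\alpha$, there is a countable $M\prec H(\theta)$ containing all the relevant objects such that $p\restriction\alpha$ does not force the statement in the definition of $U_\alpha$ for $M\cap H(\omega_3)$. Let $\delta=\delta_M$. There are then a master condition $q\le p\restriction\alpha$ for $M$, an ordinal $r<\delta$, and names $\dot B$ and $\dot C$ such that $q$ forces the following:
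\begin{itemize}
\item $\dot B,\dot C\subset T_\delta$ are disjoint, $\dot C$ is rich, and $\dot B\cup\dot C$ is free over $M[\dot G_\alpha]$;
\item no extension of $r$ in $\dot R_\alpha$ respects $\dot B$ over $M[\dot G_\alpha]$.
\end{itemize}
Split $\dot C$ into rich sets $\dot C_0$ and $\dot C_1$. Below $q$, the iterand at stage $\alpha$ is trivial. At stage $\alpha+1$, extend $p(\alpha+1)$ by Theorem \ref{product}, planting $\dot B\cup\dot C_0$ and keeping $\dot C_1$ free. At stage $\alpha+2$, extend $p(\alpha+2)$ by Theorem \ref{posetQ}(2), again keeping $\dot C_1$ free. Finally, give up $\dot C_1$ in Lemma \ref{iteration} to obtain a master condition $q^*\in P_\eta$ for $M$ which forces $p$ into the generic filter.

Let $G'\subset P_\eta$ be generic with $q^*\in G'$. Then $\delta\in\dot Z^{G'}$, so by \eqref{eq} some $r'\le r$ forces $\delta\in\dot E$. By the choice made at stage $\alpha+2$, $r'$ is a master condition for $M[G'_{\alpha+2}]$. But $B$ is planted in this model over $V[G'_\alpha]$. By Lemma \ref{basic}(3), $r'$ respects $B$ over $M[G'_\alpha]$, contrary to the choice of $q$.
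\end{proof}

Let $H\subset R$ be the filter added at stage $\alpha$. It meets all the given dense sets.

\begin{lemma}
If $\dot S$ is one of the given names, then $\dot S^H$ is stationary in $V[G]$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\eta$ with $\alpha+2\le\eta<\omega_2$, a $P_\eta$-name $\dot Z$, and $p\in G_\eta$ such that $p\restriction\alpha\in U_\alpha$, $p\restriction\alpha$ decides $p(\alpha)$ to be some $r<\omega_1$, and $p$ forces that $\dot Z$ is a club disjoint from the interpretation of $\dot S$. Here and below we use a fixed $P_\alpha$-name for $\dot S$.

In $V$, take a continuous increasing chain $\langle M_\xi\colon\xi<\omega_1\rangle$ of countable elementary submodels of $H(\theta)$ containing all the relevant objects. By the $\omega_2$-chain condition, the union of the chain includes each maximal antichain of $P_\eta$ which belongs to it. So for club many $\delta$, we have $\delta_{M_\delta}=\delta$ and $G_\eta$ is $M_\delta$-generic. Since $R$ preserves $\omega_1$ over $V[G]$, it forces that its generic filter is $M_\delta[G_\eta]$-generic for club many $\delta$. It also forces that $\dot S$ is stationary. Hence there are $\delta$ and $r'\le r$ such that, for $M=M_\delta$:
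\begin{itemize}
\item $\delta_M=\delta$ and $G_\eta$ is $M$-generic;
\item $r'$ is a master condition for $M[G_\eta]$ and forces $\delta\in\dot S$.
\end{itemize}

Let $\langle b_i\colon i<\omega_1\rangle$ be the branches added at stage $\alpha+1$, and let $A=T_\delta\cap\bigcup_{i<\delta}b_i$. By elementarity $A$ is rich, and it is planted in $M[G_\eta]$ over $V[G_\alpha]$. By Lemma \ref{basic}(3), $r'$ respects $A$ over $M[G_\alpha]$. Now the set of tuples from $T_\delta$ which satisfy the requirement in the definition of ``respects'' is countable and lies in $V[G_\alpha]$. The existence of a rich set all of whose tuples belong to it is a $\mathbf\Sigma^1_1$ statement. So already in $V[G_\alpha]$ there is a rich set $C$ which $r'$ respects over $M[G_\alpha]$.

Choose a master condition $q\le p\restriction\alpha$ for $M$ in $G_\alpha$ which forces this of a name $\dot C$, and which forces that $r'\le r$ and $r'\Vdash\delta\in\dot S$. By Lemma \ref{basic}(2), $q^\frown r'$ is a master condition for $M$ in $P_{\alpha+1}$ and forces that $\dot C$ is free over $M[\dot G_{\alpha+1}]$. Lemma \ref{iteration} extends it to a master condition in $P_\eta$ which forces $p$ into the generic filter. This condition forces $\delta$ into both $\dot Z$ and the interpretation of $\dot S$, a contradiction.
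\end{proof}

Theorem \ref{main} is now reduced to the two postponed results.

\begin{proof}[Proof of Theorem \ref{product}]
We build a descending sequence $u=u_0\ge u_1\ge\cdots$ in $\mathbb T\cap N$ and an increasing sequence $\emptyset=e_0\subset e_1\subset\cdots$ of finite partial injections from $\delta$ to $C$. We maintain that $u_n(i)$ is defined and lies below $e_n(i)$ for every $i\in\dom(e_n)$. There are three kinds of tasks, countably many of each.

To put $i<\delta$ into the domain of $e_{n+1}$, first extend $u_n$ so that it is defined at $i$. Then use richness to choose an unused node of $C$ above its value.

To put an unused $x\in C$ into the range of $e_{n+1}$, pick $i\in\delta\setminus\dom(u_n)$, let $u_{n+1}(i)$ be the root, and let $e_{n+1}(i)=x$.

Finally, let $\vec y$ be a $k$-tuple from $B$ and let $D\in N$ be dense open in $\mathbb T\times T^k$. We want $(u_{n+1},\vec t\,)\in D$ for some $\vec t<\vec y$. List $\dom(e_n)$ as $i_0,\dots,i_{m-1}$. Let $D'$ be the set of $(\vec s,\vec t\,)\in T^{m+k}$ such that one of the following holds:
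\begin{itemize}
\item some $s_j$ is incomparable with $u_n(i_j)$;
\item there is $u'\le u_n$ with $(u',\vec t\,)\in D$ and $u'(i_j)\le_Ts_j$ for all $j<m$.
\end{itemize}
This set is dense open and belongs to $N$. Since $B\cup C$ is free over $N$, some $(\vec s,\vec t\,)\in D'$ is below $(e_n(i_0),\dots,e_n(i_{m-1}),\vec y\,)$. The first alternative fails for it, as $s_j$ and $u_n(i_j)$ are both below $e_n(i_j)$. Let $u_{n+1}\in N$ witness the second, and let $e_{n+1}=e_n$.

Then $u^*=\bigcup_ne_n$ is a bijection from $\delta$ onto $C$. As a condition in $\mathbb T$ it extends every $u_n$. The tasks of the third kind show that it is a master condition for $N$ and forces that $B$ is free over $N[\dot H]$. It is $\pi$-generic because $\pi$ fixes every element of $\mathbb T\cap N$. The branches $b_i$ for $i<\delta$ witness that $C$ is planted.
\end{proof}

The poset $Q$ is a simplified, countably closed version of the poset of \cite{DKMMZ} for adding a continuous reflection sequence, and $\dot E_R$ is modeled on a name used there. We record functions in place of transitive models.

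\begin{definition}
A condition in $Q$ is a pair $(a,F)$ such that:
\begin{enumerate}
\item $a$ is a function whose domain is a countable closed subset of $\omega_1$ consisting of limit ordinals, and each $a(\delta)$ is a countable set of functions from $\delta$ to $\delta$;
\item if $f\in a(\delta)$, then there is $\gamma<\delta$ such that $f\restriction\xi\in a(\xi)$ whenever $\xi\in\dom(a)$ and $\gamma<\xi<\delta$;
\item $F$ is a countable set of functions from $\omega_1$ to $\omega_1$.
\end{enumerate}
We let $(a',F')\le(a,F)$ if $a'$ end-extends $a$, $F\subset F'$, and $f\restriction\delta\in a'(\delta)$ for all $f\in F$ and $\delta\in\dom(a')\setminus\dom(a)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{posetQ}]
Let $\langle(a_n,F_n)\colon n<\omega\rangle$ be descending, and put $F=\bigcup_nF_n$. If the $a_n$ are eventually constant, then $(\bigcup_na_n,F)$ is a lower bound. Otherwise let $\delta$ be the supremum of their domains. Each $f\in F$ maps $\delta$ into $\delta$, and we obtain a lower bound $(a,F)$ by putting
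\begin{equation}\label{bound}
a=\bigcup_na_n\cup\{(\delta,\{f\restriction\delta\colon f\in F\})\}.
\end{equation}
So $Q$ is countably closed. Any function can be added to the second coordinate of a condition. Any large limit ordinal $\delta$ closed under the members of $F$ can be added to the domain of $a$, with value $\{f\restriction\delta\colon f\in F\}$. Thus the union $a^*$ of the first coordinates in the generic filter has a club as its domain.

Given $R$, call a function $f$ \emph{descending} if $f(s)\le_Rs$ for all $s\in\dom(f)$. Let $\dot E_R$ name the set of $\delta\in\dom(a^*)$ such that the $R$-generic filter meets the range of every descending $f\in a^*(\delta)$.

(1) This set is closed. Indeed, if $\delta$ is a limit point of it and $f\in a^*(\delta)$ is descending, then $f\restriction\xi\in a^*(\xi)$ for some $\xi<\delta$ in the set.

For unboundedness, fix $(a,F)\in Q$, $r\in R$ and $\gamma<\omega_1$. Let $F_0$ consist of the descending members of $F$. Their ranges are dense in $R$. Since $R$ preserves $\omega_1$, there are $r'\le r$ and a limit ordinal $\delta$, above $\gamma$ and $\dom(a)$ and closed under all members of $F$, such that $r'$ forces the generic filter to meet $f[\delta]$ for every $f\in F_0$. We may take $\delta$ so large that $f\restriction\delta$ is not descending for any $f\in F\setminus F_0$. Adding $\delta$ to $\dom(a)$ as above yields a condition which forces that $r'\Vdash_R\delta\in\dot E_R$.

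(2) Let $\vec x$ be a $k$-tuple from $A$, let $D\in N$ be dense open in $Q\times T^k$, and let $q'\in Q\cap N$. The set of $\vec t$ such that $(q'',\vec t\,)\in D$ for some $q''\le q'$ is dense open and belongs to $N$, so it contains some $\vec t<\vec x$. We can therefore build a descending sequence $q_n=(a_n,F_n)$ in $N$, starting from $q$, such that for all such $\vec x$ and $D$ there are $n$ and $\vec t<\vec x$ with $(q_n,\vec t\,)\in D$. In particular the sequence meets every dense open subset of $Q$ in $N$. So the domains of the $a_n$ have supremum $\delta=\delta_N$, and $F=\bigcup_nF_n$ is the set of all functions from $\omega_1$ to $\omega_1$ in $N$.

Define $a$ by \eqref{bound}. We have $\pi(q_n)=(a_n,\pi[F_n])$, and $\pi(f)\restriction\delta=f\restriction\delta$ for $f\in F$. Hence $q^*=(a,F\cup\pi[F])$ extends every $q_n$ and every $\pi(q_n)$. It follows that $q^*$ is $\pi$-generic and forces that $A$ is free over $N[\dot H]$.

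Finally, let $R\in N$, and let $D\in N$ be dense in $R$. There is a descending $f\in F$ with range contained in $D$, and $f\restriction\delta\in a(\delta)$. So any condition of $R$ which forces $\delta\in\dot E_R$ also forces the generic filter to meet $f[\delta]\subset D\cap N$.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{Stationary Set Preserving Implies Proper}

Theorem \ref{dagger} is proved by iterating $Q$ and stopping at a suitable ordinal. We use Theorem \ref{posetQ} only with $A=\emptyset$ and $\pi$ the identity, and in that case the tree plays no role.

We also need a theorem of Baumgartner \cite[Section 4]{Biter}: under $\CH$, a countable support iteration of countably closed, well-met, $\omega_1$-linked posets has the $\omega_2$-chain condition. Here \emph{well-met} means that compatible conditions have a greatest lower bound, and \emph{$\omega_1$-linked} means that the poset is a union of $\omega_1$ many sets of pairwise compatible conditions. If $(a,F)$ and $(a',F')$ are compatible in $Q$ and $a\subset a'$, then $(a',F\cup F')$ is their greatest lower bound. Conditions with the same first coordinate are compatible, so $Q$ is $\omega_1$-linked under $\CH$.

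\begin{proof}[Proof of Theorem \ref{dagger}]
Let $\langle P_\alpha\colon\alpha<\omega_3\rangle$ now denote the countable support iteration of $Q$. Each $P_\alpha$ is countably closed and has the $\omega_2$-chain condition, and by counting names we may take it to have cardinality at most $\omega_2$.

For each $\alpha<\omega_3$ there are at most $\omega_2$ many pairs $(p,\dot R)$ where $p\in P_\alpha$ and $\dot R$ is a nice $P_\alpha$-name for a poset on $\omega_1$. For such a pair, let $\beta(\alpha,p,\dot R)$ be the least $\beta$ with $\alpha\le\beta<\omega_3$ such that some extension of $p$ in $P_\beta$ forces that $\dot R$ is not proper, if there is one. Choose $\lambda<\omega_3$ of cofinality $\omega_2$ such that $\beta(\alpha,p,\dot R)<\lambda$ whenever it is defined and $\alpha<\lambda$. We claim that $P_\lambda$ forces $\dg$.

Suppose that $p\in P_\lambda$ forces that $\dot R$ is a poset on $\omega_1$ which preserves stationary sets and is not proper. By the chain condition, we may assume that $p\in P_\alpha$ and that $\dot R$ is a nice $P_\alpha$-name for some $\alpha<\lambda$. Then $\beta=\beta(\alpha,p,\dot R)$ is defined, as $\lambda$ is a candidate, and so $\beta<\lambda$. Hence there is a generic $G\subset P_\lambda$ containing $p$ such that $R$ is not proper in $V[G_\beta]$. Note that $R$ preserves $\omega_1$ over $V[G_\beta]$, since it does so over $V[G]$.

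In $V[G_\beta]$, Fodor's lemma gives $r\in R$ such that stationarily many countable $N\prec H(\theta)$ have no master condition below $r$. Given $q\in Q$ and a $Q$-name for a club, choose such an $N$ containing both of them and $R$. The extension of $q$ provided by Theorem \ref{posetQ}(2) forces that $\delta_N$ is in the club and that $r\Vdash_R\delta_N\notin\dot E_R$. So $S=\{\delta\colon r\Vdash_R\delta\notin\dot E_R\}$ is stationary in $V[G_{\beta+1}]$. It remains stationary in $V[G]$, because the rest of the iteration is countably closed. But $r$ forces that $S$ is disjoint from the club $\dot E_R$, a contradiction.
\end{proof}

\section{Final Remarks}

Theorems \ref{main} and \ref{dagger} show that $\dg$ and its negation are both consistent relative to $\ZFC$, and that the negation is compatible with $\MM^{++}(\omega_1)$. The remaining combination follows from $\MM$, but we do not know its consistency strength.

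\begin{question}
Is $\MM(\omega_1)+\dg$ consistent relative to $\ZFC$? Does it hold in the model of \cite{DKMMZ}?
\end{question}

The proof of Theorem \ref{dagger} relies on an iteration which can be continued beyond $\omega_2$ stages while preserving $\omega_2$. Our chain condition arguments do not allow this once $\omega_2$ many reals have been added. A similar difficulty arises in making the continuum large.

The proof of Theorem \ref{separation} uses in an essential way that the iterands have cardinality $\omega_1$. We do not know whether the conclusion survives when arbitrary proper posets are allowed.

\begin{question}
Does $\PFA$ imply $\MM(\omega_1)$? Does it imply $\dg$?
\end{question}

\end{document}
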